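\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\FI}{\mathsf{FI}}
\newcommand{\FJ}{\mathsf{FJ}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\SG}{\mathfrak S}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\id}{id}

\title{A lifting lemma for the tails of $\FI$-modules}
\author{Claude}
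\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Patzt and Wiltshire-Gordon proved that $\FI$-tails over any commutative ring are equivalent to finitely supported modules over a linear category $\FJ$. We give a short proof. One elementary lifting lemma shows that the tail invariants are exact, that they detect zero, and that finitely supported $\FJ$-modules come from truncations of $\FJ$. The inverse equivalence is then a tensor product with a dual module.
\end{abstract}

\maketitle

\section{Introduction}

Fix a commutative ring $R$, and write $\FI$ for the category whose objects are finite sets and whose morphisms are injections. An \emph{$R$-valued $\FI$-module} $M$ is a functor from $\FI$ to $R$-modules. It is \emph{presented in degrees $\le d$} if it is the cokernel of a map between direct sums, possibly infinite, of free modules $R\FI(k,-)$ with $k\le d$. It is \emph{supported in degrees $\le d$} if $M_n=0$ for $n>d$. In either case we say \emph{in finite degree} if some $d$ works.

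The behavior of $M_n$ for large $n$ has been a central topic since the work of Snowden \cite{Sn} and Church--Ellenberg--Farb \cite{CEF}. Sam--Snowden \cite{SS} determined the category that records this behavior in characteristic zero. For its structure over other fields, see Nagpal \cite{Na} and the general framework of Ganapathy \cite{Ga}. Patzt--Wiltshire-Gordon \cite{PW} described it over every $R$. Our purpose is to give a simpler proof of their main result, Theorem~\ref{thm:main} below. Theorems~\ref{thm:concrete}--\ref{thm:degrees} are all theirs, and we keep their lettering. Numbered references to \cite{PW} are to the arXiv version.

\subsection{Tail invariants and words}

In \cite{PW}, the group $\Xi(\ell)_S$ is $H_0$ of the space of embeddings $S\to[\ell]\sqcup\mathbb R$, relative to those that miss a point of $[\ell]$. Any other component of this space is specified by the preimages of $1,\dots,\ell$ and an ordering of the remaining elements. We may therefore use the following description.

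\begin{defn}
The $\FI^\op$-module $\Xi(\ell)$ assigns to $S$ the free abelian group on the words
\[ s_1\dots s_\ell\,|\,s_{\ell+1}\dots s_n \]
that list each element of $S$ exactly once. It is zero if $|S|<\ell$. Bijections act by renaming letters. Restriction from $S$ to $S\setminus s$ erases $s$ if it stands to the right of the bar, and sends the word to zero otherwise.
\end{defn}

The \emph{tail invariants} of $M$ are the $R$-modules $M\otimes_\FI\Xi(\ell)$. They describe $M_n$ for large $n$.

\begin{athm}\label{thm:concrete}
If $M$ is presented in degrees $\le d$ and $n\ge 2d-1$, then, as $R$-modules,
\[ M_n\cong\bigoplus_{\ell=0}^d\big(M\otimes_\FI\Xi(\ell)\big)^{\oplus\binom n\ell-\binom n{\ell-1}}. \]
\end{athm}

Unlike \cite{PW}, we do not use this result to prove the main theorem. For completeness, Section~\ref{sec:concrete} contains a brief independent proof.

\subsection{The equivalence of categories}

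The category of \emph{$R$-valued $\FI$-tails} is the Serre quotient of the $R$-valued $\FI$-modules presented in finite degree by those supported in finite degree. The $\Z$-linear category $\FJ$ has objects $0,1,2,\dots$ and morphisms
\[ \FJ(\ell,m)=\Hom_{\FI^\op}(\Xi(\ell),\Xi(m)). \]
An \emph{$R$-valued $\FJ$-module} is an additive functor from $\FJ$ to $R$-modules.

\begin{athm}\label{thm:main}
The tail invariants $FM=M\otimes_\FI\Xi(-)$ define an equivalence between $R$-valued $\FI$-tails and $R$-valued $\FJ$-modules supported in finite degree.
\end{athm}

\subsection{Polynomial degree}

Put $\Sigma M=M([1]\sqcup-)$ and $\Delta M=\coker(M\to\Sigma M)$. For $M$ presented in finite degree, \emph{polynomial degree $\le0$} means that $M$ is eventually constant, that is, $M\to\Sigma M$ is bijective in large degrees. For $d\ge1$, \emph{polynomial degree $\le d$} means that $\Delta M$ has polynomial degree $\le d-1$.

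For an $\FI^\op$-module $Y$, let $Y_{\le d}$ be the submodule that equals $Y$ in degrees $\le d$ and vanishes above. Let $\FJ_{\le d}$ have objects $0,\dots,d$ and morphisms
\[ \FJ_{\le d}(\ell,m)=\Hom_{\FI^\op}(\Xi(\ell)_{\le d},\Xi(m)_{\le d})=\Hom_{\FI^\op}(\Xi(\ell)_{\le d},\Xi(m)). \]
Corollary~\ref{cor:trunc} identifies $\FJ_{\le d}$-modules with $\FJ$-modules supported in degrees $\le d$.

\begin{athm}\label{thm:degrees}
The equivalence of Theorem~\ref{thm:main} matches the tails of polynomial degree $\le d$ with the $\FJ_{\le d}$-modules.
\end{athm}

\subsection{Method and earlier work}

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite{PW}. It derives exactness of $F$ from a theorem of Isbell \cite{Is} and a splitting, analyzes $\FJ$ with Kan extensions and shuffle maps, and obtains faithfulness from the Catalan basis of $\Z\FI(k,n)$. We replace these steps by applications of Lemma~\ref{lem:lift}. In particular, each $\Xi(\ell)$ is a summand of a sum of copies of the module $P$ of injections into an infinite set, and $P$ is a summand of a sum of the $\Xi(\ell)$. Hence $F$ is exact and has the same kernel as $M\mapsto\colim_nM_n$.

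From \cite{PW} we keep the idea of realizing $\FJ_{\le d}(\ell,-)$ by an $\FI$-module $\Theta(\ell)$. Their module is generated by a Catalan basis element, and morphisms are lifted to it one at a time, at the cost of doubling $d$. We take the dual of $\Xi(\ell)_{\le d}$ instead. It is functorial in $\ell$, and the equivalence follows formally.

Some ingredients are classical. Lemma~\ref{lem:lift} combines the face-by-face correction in Moore's proof that simplicial groups are Kan complexes \cite[\S17]{Ma} with the skeletal induction used for Reedy categories \cite{BM}. Lemma~\ref{lem:comm} is a form of Specht's description of proper polynomials \cite{Sp}; compare \cite[\S3.4]{PW}. Lemma~\ref{lem:theta} is the usual pairing of a finitely presented module with a flat one. We prove all three. The only result on $\FI$-modules that we quote is Theorem~\ref{thm:coh}, which already underlies the definition of tails.

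\section{Notation and background}

\textbf{Modules.} Let $[n]=\{1,\dots,n\}$, with symmetric group $\SG_n$. All $\FI^\op$-modules take values in abelian groups, and $\Hom$ between them means $\Hom_{\FI^\op}$. Morphisms act on the right of covariant modules and on the left of contravariant ones.

\textbf{Socles.} For an $\FI^\op$-module $Y$ and $s\in S$, let $\delta_s\colon Y_S\to Y_{S\setminus s}$ be the restriction, so that $\delta_s\delta_t=\delta_t\delta_s$ for $s\ne t$. We call $Y^\circ_S=\bigcap_{s\in S}\ker\delta_s$ the \emph{socle} of $Y$ at $S$. Every non-bijective injection into $S$ kills it. By convention $Y^\circ_\emptyset=Y_\emptyset$ and $Y_{\le-1}=0$.

\textbf{Tensor products.} An unadorned $\otimes$ is over $\Z$. The $R$-module $M\otimes_\FI Y$ is $\bigoplus_nM_n\otimes Y_n$ modulo the relations $vf\otimes y=v\otimes fy$. Tensor products over $\FJ_{\le d}$ are defined likewise. They preserve colimits in each variable, and Yoneda's lemma gives $\Z\FI(S,-)\otimes_\FI Y=Y_S$ and $M\otimes_\FI\Z\FI(-,S)=M_S$. If $M$ is presented in degrees $\le d$, then
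\begin{equation}\label{eq:trunc}
M\otimes_\FI Y_{\le d}\xrightarrow{\ \cong\ }M\otimes_\FI Y,
\end{equation}
because this holds for $M=R\FI(k,-)$ with $k\le d$ and passes to sums and cokernels. In particular, $FM$ is then supported in degrees $\le d$.

\begin{thm}[{Church--Ellenberg \cite{CE}, Ramos \cite[Theorems A and B]{Ra}}]\label{thm:coh}
Over any commutative ring, the $\FI$-modules presented in finite degree are closed under kernels and cokernels. For each such module $M$, the map $M_n\to M_{n+1}$ is injective for all large $n$.
\end{thm}

\section{Tail invariants via lifting}

In this section we prove the lifting lemma and apply it, first to $F$ and then to $\FJ$.

\subsection{The lifting lemma}

\begin{defn}
An $\FI^\op$-module $Y$ is \emph{flexible} if
\begin{enumerate}
\item every $Y_n$ is a free $\Z\SG_n$-module, and
\item for all $s\in S$ and $y\in Y_{S\setminus s}$, there is $y^s\in Y_S$ such that $\delta_sy^s=y$, and $\delta_ty^s=0$ for every $t\in S\setminus s$ with $\delta_ty=0$.
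\end{enumerate}
\end{defn}

\begin{ex}
The module $\Xi(\ell)$ is flexible: $\SG_n$ permutes its words freely, and we obtain $y^s$ by appending $s$ to the right end of each word of $y$.

Let $P=\bigcup_n\Z\FI(-,n)$, so that $P_S$ is free on the injections $S\to\{1,2,3,\dots\}$. This module is also flexible. To obtain $y^s$, choose an integer that is not a value of any injection occurring in $y$, and extend all these injections by sending $s$ to it.

Direct sums of flexible modules are flexible.
\end{ex}

\begin{lem}\label{lem:lift}
Let $X$ and $Y$ be flexible and $d\ge-1$. Let $p\colon Y\to Z$ be a map of $\FI^\op$-modules with $p(Y_n^\circ)=Z_n^\circ$ for all $n>d$. Suppose $\varphi\colon X\to Z$ and $\psi\colon X_{\le d}\to Y$ satisfy $p\circ\psi=\varphi$ on $X_{\le d}$. Then $\psi$ extends to a map $X\to Y$ with $p\circ\psi=\varphi$.
\end{lem}

\begin{proof}
Suppose $\psi$ has been constructed on $X_{\le n-1}$ for some $n>d$. For each $x$ in a $\Z\SG_n$-basis of $X_n$, we look for $y\in Y_n$ such that
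\begin{equation}\label{eq:lift}
\delta_sy=\psi(\delta_sx)\quad\text{for all }s\in[n],\qquad\text{and}\qquad p(y)=\varphi(x).
\end{equation}
Start with $y=0$ and treat $s=1,\dots,n$ in turn. If the first equation holds for all $t<s$, then the error $e=\psi(\delta_sx)-\delta_sy$ satisfies
\[ \delta_te=\delta_s\big(\psi(\delta_tx)-\delta_ty\big)=0\qquad(t<s). \]
So replacing $y$ by $y+e^s$ achieves the equation for $s$ and preserves the earlier ones. After the last step,
\[ \delta_s\big(\varphi(x)-p(y)\big)=\varphi(\delta_sx)-p(\psi(\delta_sx))=0\qquad\text{for all }s\in[n]. \]
Thus $\varphi(x)-p(y)=p(y')$ for some $y'\in Y_n^\circ$, and replacing $y$ by $y+y'$ solves \eqref{eq:lift}.

Put $\psi(x)=y$ and extend $\Z\SG_n$-linearly. A non-bijective injection $f$ into $[n]$ factors through some $[n]\setminus s$, so $fy=\psi(fx)$. Applying this to $f\sigma$ gives $f\psi(\sigma x)=\psi(f\sigma x)$ for $\sigma\in\SG_n$. Hence $\psi$ is a module map on $X_{\le n}$ that lifts $\varphi$, and the induction continues.
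\end{proof}

The case $Z=0$ reads as follows.

\begin{cor}\label{cor:extend}
If $X$ and $Y$ are flexible, every map $X_{\le d}\to Y$ extends to $X$.
\end{cor}

\subsection{Exactness and vanishing of tail invariants}

\begin{prop}\label{prop:summand}
Each $\Xi(\ell)$ is a direct summand of a direct sum of copies of $P$. Conversely, $P$ is a direct summand of a direct sum of copies of the modules $\Xi(n)$, $n\ge0$.
\end{prop}

\begin{proof}
Let $Z$ be flexible and $z\in Z_n^\circ$. For both $X=\Xi(n)$ and $X=P$, we give an element $\omega\in X_n^\circ$ and an $\SG_n$-equivariant map $X_n\to Z_n^\circ$ sending $\omega$ to $z$.

For $X=\Xi(n)$, take $\omega=1\dots n\,|$, which freely generates $X_n$ over $\Z\SG_n$. For $X=P$ and $T\subseteq[n]$, define $f_T\in P_n$ by $f_T(i)=i+n$ for $i\in T$ and $f_T(i)=i$ otherwise, and take
\[ \omega=\sum_{T\subseteq[n]}(-1)^{|T|}f_T. \]
The terms of $\delta_i\omega$ cancel in pairs. Send $\sigma f_\emptyset$ to $\sigma z$ for $\sigma\in\SG_n$, and send every injection whose image is not $[n]$ to zero.

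In both cases the map lands in the socle, so together with zero in lower degrees it defines a map $X_{\le n}\to Z$. This extends to $X$ by Corollary~\ref{cor:extend}. Summing over all $n$ and $z$ gives a map $p\colon Y\to Z$ that is onto on all socles, where $Y$ is a sum of copies of $P$, or of the modules $\Xi(n)$, as we choose. Lemma~\ref{lem:lift} with $d=-1$ and $\varphi=\id_Z$ gives a section of $p$. Now take $Z=\Xi(\ell)$ and $Z=P$, respectively.
\end{proof}

\begin{cor}\label{cor:exact}
The functor $F$ is exact on all $\FI$-modules. If $M$ is presented in finite degree, then $FM=0$ if and only if $M$ is supported in finite degree.
\end{cor}

\begin{proof}
The functor $M\otimes_\FI P=\colim(M_0\to M_1\to\cdots)$ is exact. By Proposition~\ref{prop:summand}, $F$ is exact as well, and $FM=0$ exactly when this colimit vanishes. If $M$ is presented in finite degree, the maps in the colimit are eventually injective, so it vanishes exactly when $M_n=0$ for large $n$.
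\end{proof}

\subsection{Truncations of $\FJ$}

Omitting the bar, we regard $\Xi(0)_S$ as the multilinear part of the free associative ring on $S$. Then $\delta_s$ substitutes $1$ for $s$. Write $D_S=\Xi(0)^\circ_S$ and $[a,b]=ab-ba$. In all products below, the factors involve disjoint sets of letters.

\begin{lem}\label{lem:comm}
For $S\neq\emptyset$, the group $D_S$ is spanned by the elements $[s,a]$ with $a\in D_{S\setminus s}$ and $[s,t]a$ with $a\in D_{S\setminus\{s,t\}}$.
\end{lem}

\begin{proof}
Let $E$ be the span of everything obtained from $1$ by repeatedly applying the operations $a\mapsto[s,a]$ and $a\mapsto[s,t]a$. These operations preserve $D$, so $E\subseteq D$, and it suffices to prove $D\subseteq E$. The identities $[s,a]b=[s,ab]-a[s,b]$ and $([s,t]a)b=[s,t](ab)$ show, by induction on the degree of the left factor, that $E$ is closed under products.

Let $U_k$ be the span of the products $aw$, where $a\in E$ and $w$ is a word of length $\le k$. Then $EU_k\subseteq U_k$. Also $sU_k\subseteq U_{k+1}$ for a letter $s$, since $saw=[s,a]w+asw$. It follows that $au[s,t]v\in U_{k-2}$ if $a\in E$ and the word $ustv$ has length $k$. So for $w$ of length $k$, the class of $aw$ modulo $U_{k-1}$ does not depend on the order of the letters of $w$.

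Now let $z\in D_S\cap U_k$ with $k\ge1$. Fix a word $w_T$ listing each $k$-element subset $T\subseteq S$, and write
\[ z=z'+\sum_{|T|=k}a_Tw_T,\qquad z'\in U_{k-1},\quad a_T\in E_{S\setminus T}. \]
Substituting $1$ for all letters of $T$ kills $z$. It also kills any $aw$ with $a\in E$, unless every letter of $T$ occurs in $w$. Hence $a_T=0$ for all $T$, and $z\in U_{k-1}$. Starting from $k=|S|$, we descend to $D_S\subseteq U_0=E$.
\end{proof}

\begin{prop}\label{prop:factor}
A map $\varphi\colon\Xi(\ell)\to\Xi(m)$ that vanishes in degrees $\le d$ factors through a finite direct sum of modules $\Xi(k)$ with $k>d$.
\end{prop}

\begin{proof}
Let $u$ range over words of length $m$. Define $q_m\colon\Xi(m+1)\oplus\Xi(m+2)\to\Xi(m)$ by
\[ us\,|\,w\longmapsto u\,|\,[s,w],\qquad ust\,|\,w\longmapsto u\,|\,[s,t]w. \]
This is a module map: both sides of each formula are killed by $\delta_r$ when $r$ is to the left of the bar in the source, and both formulas commute with erasing a letter of $w$. The socle of $\Xi(m)_S$ is $\bigoplus_u u\,|\,D_{S\setminus u}$, and similarly for $m+1$ and $m+2$. So Lemma~\ref{lem:comm} says that $q_m$ is onto on socles in degrees $>m$.

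For every $m$ there is now a map $p_m\colon Y(m)\to\Xi(m)$, onto on socles in degrees $>d$, whose source is a finite sum of modules $\Xi(k)$ with $k>d$. Indeed, take the identity for $m>d$, and put $p_m=q_m\circ(p_{m+1}\oplus p_{m+2})$ for $m=d,d-1,\dots,0$. Lemma~\ref{lem:lift}, with $\psi=0$ on $\Xi(\ell)_{\le d}$, lifts $\varphi$ through $p_m$.
\end{proof}

\begin{cor}\label{cor:trunc}
Restricting maps to degrees $\le d$, and extending modules by zero, identifies the $\FJ_{\le d}$-modules with the $\FJ$-modules supported in degrees $\le d$.
\end{cor}

\begin{proof}
Extension by zero is well defined because $\Xi(k)_{\le d}=0$ for $k>d$. For $\ell,m\le d$, the restriction $\FJ(\ell,m)\to\FJ_{\le d}(\ell,m)$ is onto by Corollary~\ref{cor:extend}. By Proposition~\ref{prop:factor}, each element of its kernel is a finite sum of composites through objects $k>d$. It therefore acts by zero on every module supported in degrees $\le d$.
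\end{proof}

\begin{rem}
For $m\le d$, our factorization uses both $\Xi(d+1)$ and $\Xi(d+2)$. In \cite[Proposition 3.19]{PW} it is stated that $\Xi(d+1)$ suffices, but this needs correcting. Let $\rho\colon\Xi(0)\to\Xi(0)$ reverse words. Then $\id-\rho$ vanishes in degree $d=0$ and sends $[s,t]$ to $2[s,t]$. On the other hand, every map $\Xi(0)\to\Xi(1)$ kills $[s,t]$, since $\Xi(1)_2^\circ=0$. Proposition~\ref{prop:factor} supplies what the main theorem requires.
\end{rem}

\section{Recovering a tail from its invariants}

In this section we construct an inverse to $F$. The \emph{dual} of an $\FI^\op$-module $X$ is the $\Z$-valued $\FI$-module
\[ X^\vee_T=\Hom(X,\Z\FI(-,T)). \]
For $\theta\in X^\vee_T$ and $\xi\in\Xi(m)_T$, let $\langle\theta,\xi\rangle\colon X\to\Xi(m)$ be the map $x\mapsto\theta(x)\xi$. This defines a homomorphism
\begin{equation}\label{eq:pair}
X^\vee\otimes_\FI\Xi(m)\longrightarrow\Hom(X,\Xi(m)),
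\end{equation}
natural in $X$ and in $m\in\FJ$.

\begin{defn}
Fix $d\ge0$. For $\ell\le d$, put $\Theta(\ell)=(\Xi(\ell)_{\le d})^\vee$. This is a contravariant functor of $\ell\in\FJ_{\le d}$.
\end{defn}

\begin{lem}\label{lem:theta}
The $\FI$-module $\Theta(\ell)$ is presented in finite degree, and \eqref{eq:pair} gives an isomorphism $F\Theta(\ell)\cong\FJ_{\le d}(\ell,-)$, natural in $\ell$.
\end{lem}

\begin{proof}
The modules $X=\Xi(\ell)_{\le d}$ and $\Z\FI(-,n)$ vanish in large degrees and have finite rank in each degree. So there is an exact sequence $Q_1\to Q_0\to X\to0$ in which each $Q_i$ is a finite sum of modules $\Z\FI(-,n)$. Its dual
\[ 0\longrightarrow\Theta(\ell)\longrightarrow Q_0^\vee\longrightarrow Q_1^\vee \]
is exact, and $\Z\FI(-,n)^\vee=\Z\FI(n,-)$. The first assertion follows from Theorem~\ref{thm:coh}.

By Yoneda's lemma, \eqref{eq:pair} is an isomorphism for $Q_0$ and $Q_1$. Both of its sides turn cokernels into kernels, the left side because $F$ is exact. Hence it is an isomorphism for $X$.
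\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:trunc} and Corollary~\ref{cor:exact}, $F$ induces an exact functor from tails to $\FJ$-modules supported in finite degree. This functor kills no nonzero object, so it is faithful.

For essential surjectivity, let $N$ be an $R$-valued $\FJ$-module supported in degrees $\le d$. It is an $\FJ_{\le d}$-module by Corollary~\ref{cor:trunc}, so we may form the $R$-valued $\FI$-module
\[ GN=N\otimes_{\FJ_{\le d}}\Theta. \]
This is the cokernel of a map between finite sums of modules $A\otimes\Theta(\ell)$, where $A$ is an $R$-module. Each of these is presented in finite degree, as one sees from Lemma~\ref{lem:theta} and a free presentation of $A$. Hence so is $GN$. Associativity of tensor products, Lemma~\ref{lem:theta}, and Yoneda's lemma give an isomorphism
\[ \mu_N\colon FGN=N\otimes_{\FJ_{\le d}}F\Theta\xrightarrow{\ \cong\ }N,\qquad a\otimes\theta\otimes\xi\longmapsto a\cdot\langle\theta,\xi\rangle, \]
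natural in $N$.

For fullness, let $M$ be presented in degrees $\le d$. By \eqref{eq:trunc} we have $FM=M\otimes_\FI\Xi(-)_{\le d}$, so evaluation defines a map of $R$-valued $\FI$-modules
\[ \eps_M\colon GFM=M\otimes_\FI\Xi(-)_{\le d}\otimes_{\FJ_{\le d}}\Theta\longrightarrow M,\qquad v\otimes x\otimes\theta\longmapsto v\,\theta(x). \]
We have $F\eps_M=\mu_{FM}$, because both maps send $v\otimes x\otimes\theta\otimes\xi$ to
\[ v\,\theta(x)\otimes\xi=v\otimes\theta(x)\xi. \]
So $F$ kills the kernel and cokernel of $\eps_M$. By Theorem~\ref{thm:coh} and Corollary~\ref{cor:exact} they are supported in finite degree, and $\eps_M$ is an isomorphism of tails.

Now take any map $h\colon FM\to FM'$, and choose $d$ so that $M$ and $M'$ are both presented in degrees $\le d$. The morphism of tails $\eps_{M'}\circ Gh\circ\eps_M^{-1}$ is sent by $F$ to $\mu_{FM'}\circ FGh\circ\mu_{FM}^{-1}=h$.
\end{proof}

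The statement on polynomial degree follows from an identity used in the proof of \cite[Corollary 3.21]{PW}, which we rederive.

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
Sorting injections by the element sent to the new point gives $\Delta\Z\FI(S,-)=\bigoplus_{s\in S}\Z\FI(S\setminus s,-)$. Since $\Delta$ preserves colimits, it preserves presentation in finite degree, and $\Delta M\otimes_\FI\Xi(\ell)\cong M\otimes_\FI Y$, where
\[ Y_S=\Delta\Z\FI(S,-)\otimes_\FI\Xi(\ell)=\bigoplus_{s\in S}\Xi(\ell)_{S\setminus s}. \]
Here $\delta_t$ kills the summand indexed by $t$ and acts as usual on the others. Writing $s$ at the front of each word therefore identifies $Y$ with $\Xi(\ell+1)$. Thus $(F\Delta M)_\ell\cong(FM)_{\ell+1}$.

By the eventual injectivity in Theorem~\ref{thm:coh}, applied to $\Delta^dM$, the module $M$ has polynomial degree $\le d$ exactly when $\Delta^{d+1}M$ is supported in finite degree. By Corollary~\ref{cor:exact} this means $F\Delta^{d+1}M=0$, that is, $(FM)_\ell=0$ for all $\ell>d$. Corollary~\ref{cor:trunc} finishes the proof.
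\end{proof}

\section{Supplement: the high degrees of an $\FI$-module}\label{sec:concrete}

Nothing above depends on this section. It recasts the induction behind the Catalan basis \cite[\S4.2]{PW} in terms of words. Put $c(\ell,n)=\binom n\ell-\binom n{\ell-1}$, which is zero for $\ell=(n+1)/2$. A map with target $\Xi(\ell)$ is said to have \emph{level} $\ell$.

\begin{prop}\label{prop:catalan}
For each $n\ge0$ there is a family $C_n$ of maps out of $\Z\FI(-,n)$, consisting of $c(\ell,n)$ maps of level $\ell$ for each $\ell\le n/2$, with the following property. In each degree $k$, the members of level $\le n-k$ are jointly injective modulo every prime.
\end{prop}

\begin{proof}
Let $C_0$ consist of the inclusion $\Z\FI(-,0)=\Xi(0)_{\le0}\subseteq\Xi(0)$. Given $C_n$, sort injections by the preimage of $n+1$. This splits $z\in\Z\FI(S,n+1)$ into components $z'\in\Z\FI(S,n)$ and $z_s\in\Z\FI(S\setminus s,n)$ for $s\in S$, with
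\[ (\delta_tz)'=\delta_tz'+z_t,\qquad(\delta_tz)_s=\delta_tz_s\quad(s\ne t). \]
So for $\chi\in C_n$ of level $\ell$, attaching $s$ at the right or left end of a word gives module maps
\[ \chi^0(z)=\chi(z')+\sum_{s\in S}\chi(z_s)\,s,\qquad\chi^+(z)=\sum_{s\in S}s\,\chi(z_s) \]
of levels $\ell$ and $\ell+1$. Let $C_{n+1}$ consist of all $\chi^0$, and of those $\chi^+$ with $\ell<n/2$. The count is correct by Pascal's rule.

Work modulo a prime, let $|S|=k$, and suppose that $z$ is killed by the members of $C_{n+1}$ of level $\le n+1-k$. Let $\chi\in C_n$ have level $\ell\le n-k$. Then $\chi(z_s)=0$ for all $s$. If $\ell<n/2$, this follows from $\chi^+(z)=0$. If $\ell=n/2$, it holds because $k-1<\ell$. Now $\chi^0(z)=0$ gives $\chi(z')=0$, and so $z'=0$ by induction.

Finally, for $\chi$ of level $\le n-(k-1)$ we get $\sum_s\chi(z_s)s=\chi^0(z)=0$. The summands end in different letters, so each $\chi(z_s)=0$. By induction each $z_s=0$.
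\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:concrete}]
The family $C_n$ defines a map $\Z\FI(-,n)\to\bigoplus_{\ell\le n/2}\Xi(\ell)^{\oplus c(\ell,n)}$. In a degree $k\le d\le(n+1)/2$, both sides are free abelian of rank $k!\binom nk=k!\sum_{\ell\le k}c(\ell,n)$. The map is injective modulo every prime, so it is an isomorphism in these degrees. Tensor with $M$ and apply \eqref{eq:trunc}.
\end{proof}

\end{document}
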